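\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb Z}
\def\G{\Gamma}
\def\aut{{\rm Aut}}
\def\out{{\rm Out}}
\def\gl{{\rm GL}}
\def\SL{{\rm SL}}
\def\FR{{\rm FR}}
\def\hFR{\widehat{\rm FR}}
\def\ad{{\rm ad}}
\def\ex{{\rm ex}}
\def\vol{{\rm vol}}
\def\poly{{\rm poly}}
\def\st{{\rm st}}
\def\lk{{\rm lk}}
\def\call{\mathcal L}
\def\calb{\mathcal B}

\title[Dehn functions of automorphism groups of RAAGs]{Dehn functions of automorphism groups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the automorphism group and the outer automorphism group of a right-angled Artin group satisfy a polynomial isoperimetric inequality, provided that no two vertices of the defining graph have the same star. For the untwisted subgroups we do this for every graph. The answer is an explicit condition on the graph, and when it fails the Dehn function is at least exponential. The main new tools are two methods of filling loops in Fouxe-Rabinovitch groups, which give the same classification for these groups.
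\end{abstract}

\maketitle

\section{Introduction}

A finite graph $\G$ determines a right-angled Artin group (RAAG) $A_\G$, and the groups $\out(A_\G)$ include both $\gl(n,\Z)$ and $\out(F_n)$. Their finiteness properties are now well understood. Laurence \cite{Lau} found generators and Day \cite{Day} found finite presentations. Day and Wade \cite{DW} proved that they are of type VF by means of a subnormal series, and Day, Sale and Wade \cite{DSW} showed that the virtual cohomological dimension is the sum of the dimensions of the quotients in this series.

The basic quantitative finiteness invariant is the Dehn function. It is known at the two ends of the family. For $n\geq 3$ the Dehn functions of $\aut(F_n)$ and $\out(F_n)$ are exponential \cite{HV,BV1,HM1,BV2}. That of $\gl(n,\Z)$ is exponential for $n=3$ \cite{Ep} and quadratic for $n\geq4$ \cite{Y,LY}. Unlike the dimension, it cannot be read off from the quotients of a subnormal series: $\out(F_2\times\Z)$ is built from $\Z^2$ and virtually free groups, and has exponential Dehn function. In this paper we locate the boundary between polynomial and exponential behaviour for all untwisted automorphism groups, and for the full groups whenever $\G$ has no two vertices with the same star. We know of no earlier criterion of this kind.

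We start with free products. Let
\[ Q=Q_1*\cdots*Q_k*F_m, \]
where the $Q_i$ are nontrivial RAAGs. We call $(k,m)$ the \emph{type} of the decomposition. Let $\hFR\leq\aut(Q)$ consist of the automorphisms that restrict to a conjugation on each $Q_i$. Its image $\FR\leq\out(Q)$ is the \emph{Fouxe-Rabinovitch group}.

\begin{thmA}\label{A}
\begin{enumerate}
\item The Dehn function of $\FR$ is polynomially bounded if $k+2m\leq4$ or $(k,m)=(1,2)$.
\item The Dehn function of $\hFR$ is polynomially bounded if $k+2m\leq 4$ and $k\neq4$.
\end{enumerate}
In all other cases these Dehn functions are at least exponential.
\end{thmA}

Now let $L$ be a possibly empty set of vertices of $\G$, and let $L^\perp$ be the set of vertices adjacent to every vertex of $L$. An \emph{$L$-component} is a connected component of $\G-L$. It is \emph{active} if it meets $L^\perp$, and a \emph{singleton} if it has one vertex. A \emph{core} for $L$ is a set of three active $L$-components, or of two active singletons. Give each singleton weight $2$ and every other component weight $1$. The \emph{excess} $\ex(\G)$ is the maximum, over all $L$ and all cores for $L$, of the total weight of the $L$-components outside the core. If there are no cores, put $\ex(\G)=0$. A \emph{twisted pair} consists of distinct vertices $x_1,x_2$ with $\lk(x_1)=\lk(x_2)$ such that $\st(x_1)\subset\st(y)$ for some $y\neq x_1$.

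Write $U(A_\G)\leq \out(A_\G)$ for the untwisted subgroup of \cite{CSV}, and $\widehat U(A_\G)$ for its preimage in $\aut(A_\G)$.

\begin{thmA}\label{B}
Let $\G$ be a finite graph.
\begin{enumerate}
\item The Dehn function of $U(A_\G)$ is polynomially bounded if $\ex(\G)\leq1$, and that of $\widehat U(A_\G)$ is polynomially bounded if $\ex(\G)=0$.
\item Suppose that no two vertices of $\G$ have the same star. The Dehn function of $\out(A_\G)$ is polynomially bounded if $\ex(\G)\leq1$ and there is no twisted pair. That of $\aut(A_\G)$ is polynomially bounded if $\ex(\G)=0$ and there is no twisted pair.
\end{enumerate}
For each of these four groups, if the stated condition fails then the Dehn function is at least exponential.
\end{thmA}

So none of these groups has a Dehn function that is superpolynomial and subexponential. Part (2) applies to every connected triangle-free graph with at least three vertices. For example, if $\G$ is such a tree, then only single vertices can have cores. In this case $\out(A_\G)$ has polynomially bounded Dehn function exactly when, at every vertex, the valence $d$ and the number $\ell$ of adjacent leaves satisfy $\ell\leq1$ and $d+\ell\leq4$. The graph of $F_n$, $n\geq2$, has excess $2n-4$, which recovers the threshold $n=3$.

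The lower bounds adapt arguments of Bridson--Vogtmann \cite{BV1} and Handel--Mosher \cite{HM1}. Most of the work is in the upper bounds. We carry a sequence of folds around a loop in relative Outer space and sample it each time its volume halves. This cuts the loop into polynomially many loops that lie in stabilizers of free splittings. To pass from $\FR$ to $\hFR$ we use medians to cut a loop into a grid of squares, and fill each square by bounded cancellation. For a general graph we then remove the exponentially growing parts of the group one at a time. What is left has polynomial growth, and for such groups the decomposition trees of \cite{DSW} do control the Dehn function.

\medskip
\paragraph*{\textbf{Related problems.}}
We do not settle the case of the full groups when several vertices have the same star. A maximal set of $n$ such vertices gives a virtual retraction onto $\gl(n,\Z)$, so the Dehn function is at least exponential if $n=3$. For other $n$ the answer should depend on the modules on which this group acts. We have not tried to find the degrees of the polynomials, and in the exponential cases we prove only the lower bound.

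\medskip
\paragraph*{\textbf{Structure of the paper.}}
Section~\ref{s:back} collects facts about Dehn functions and RAAGs. The upper bounds in Theorem~\ref{A} are proved in Section~\ref{s:FR}, all the lower bounds in Section~\ref{s:low}, and the upper bounds in Theorem~\ref{B} in Section~\ref{s:up}.

\section{Background}\label{s:back}

\subsection{Dehn functions}

We call a group \emph{polynomial} if it is finitely presented and has polynomially bounded Dehn function. This can be tested in a finite-index subgroup. It can also be tested in any connected, locally finite graph on which the group acts properly and cocompactly, with loops of bounded length as $2$-cells \cite{BH}. RAAGs are polynomial, as they are CAT(0) groups.

We write $\poly(n)$ for a quantity bounded by a polynomial in $n$ that depends only on the groups under discussion. An action of a finitely generated group $K$ on a finitely generated group $N$ is \emph{polynomial} if $|k(a)|_N\leq\poly(|k|_K)$ for each generator $a$ of $N$. Unipotent actions on abelian groups are examples. The first three parts of the next lemma are standard; see \cite{LW} for recent work on Dehn functions of graphs of groups.

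\begin{lemma}\label{l:tools}
\begin{enumerate}
\item Let $N$ be normal in $G$. If $N$ and $G/N$ are polynomial and $G$ acts polynomially on $N$, then $G$ is polynomial and $N$ is polynomially distorted.
\item The quotient of a polynomial group by a finitely generated, polynomially distorted normal subgroup is polynomial.
\item An amalgam of two polynomial groups is polynomial if the edge group is finitely generated and undistorted in the amalgam.
\item Let $\iota\colon N\to G$ be a homomorphism and let $K\leq G$, with $G=\iota(N)K$. Put $H=\iota^{-1}(K)$. Suppose that:
\begin{enumerate}
\item $K$ acts polynomially on $N$, with $\iota(k(a))=k\iota(a)k^{-1}$, and $\iota(h)$ acts as conjugation by $h$ for $h\in H$;
\item $H$ is finitely generated and $|h|_H\leq\poly(|h|_N+|\iota(h)|_K)$.
\end{enumerate}
If $N$ and $K$ are polynomial, then so is $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
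(1) A word of length $n$ representing an element of $N$ is freely equal to a product of $\poly(n)$ conjugates of relators of $G/N$, with conjugators of length $\poly(n)$. Write each relator as a word in $N$ and apply its conjugator one letter at a time, shortening to a geodesic word in $N$ after each letter. All lengths and areas are $\poly(n)$. If the resulting word is trivial, fill it in $N$.

(2) A word that is trivial in the quotient is equal to a word of length $\poly(n)$ in the generators of the subgroup, and this equality has area $\poly(n)$.

(3) Repeatedly find a syllable of a null-homotopic word that lies in the edge group, rewrite it as a geodesic word in that group, and merge it with its neighbours. Each such element is represented by a subword of the original word, so it has length $O(n)$ in the edge group. There are at most $n$ steps.

(4) An element of length $n$ in $N\rtimes K$ has coordinates of length $\poly(n)$, so (1) applies to $N\rtimes K$. The kernel of $N\rtimes K\to G$ is the image of $H$ under the embedding $h\mapsto(h^{-1},\iota(h))$. It is polynomially distorted by (b), so (2) applies.
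\end{proof}

\subsection{RAAGs and RORGs}

We identify sets of vertices with full subgraphs. For $\Delta\subset\G$, let $\partial\Delta$ be the set of vertices outside $\Delta$ with a neighbour in $\Delta$. Let $Z(\Delta)$ be the set of vertices of $\Delta$ adjacent to all its other vertices. The special subgroup $A_\Delta$ has centralizer $A_{\Delta^\perp\cup Z(\Delta)}$ and normalizer $A_{\Delta\cup\Delta^\perp}$. We write $\ad(g)$ for conjugation by $g$.

The Cayley graph of $A_\G$ is a median graph in which cosets of special subgroups are convex. For $c\in A_\G$ we have
\begin{equation}\label{e:inner}
d\big(1,cZ(A_\G)\big)\leq\sum_{v\in\G}d(1,cA_{\st(v)})\leq\sum_{v\in\G}|cvc^{-1}|,
\end{equation}
because a wall separating $1$ from $\bigcap_v cA_{\st(v)}$ separates it from one of these cosets.

By a \emph{generator} we mean one of the following automorphisms, or its inverse:
\begin{itemize}
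\item the inversion of a vertex;
\item a transvection $w\mapsto wu$ or $w\mapsto uw$, where $w\neq u$ and $\lk(w)\subset\st(u)$;
\item a partial conjugation $\pi^u_C$, which conjugates the vertices of $C$ by $u$, where $C-\st(u)$ is a union of components of $\G-\st(u)$.
\end{itemize}
The vertex $u$ is the \emph{multiplier}. A transvection is a \emph{twist} if $w$ and $u$ are adjacent. To \emph{normalize} $\pi_C^u$ is to replace it, if necessary, by $(\pi^u_{\G-C})^{-1}$, which has the same outer class. The generators generate a finite-index subgroup $\out^0(A_\G)$ of $\out(A_\G)$ \cite{Lau}. Those that are not twists generate a finite-index subgroup $U^0(A_\G)$ of $U(A_\G)$.

A generator with multiplier in $\Delta$ preserves $A_\Delta$. One with multiplier outside $\Delta$ preserves the conjugacy class of $A_\Delta$ only if it can be normalized to be the identity on $\Delta$ \cite[Lemma~2.2]{DW}.

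A \emph{RORG} is a subgroup of $\out^0(A_\G)$ defined by preserving some special subgroups and acting trivially on others, in both cases up to conjugacy. A RORG is generated by the generators it contains, and $U^0(A_\G)$ is a RORG \cite[Theorem~D, Proposition~6.1]{DW}. Every RORG is the root of a finite \emph{decomposition tree} (\cite[Section~5]{DW}, \cite[Section~4.1]{DSW}). The two descendants of an internal vertex are the kernel and the image of a restriction or projection to a special subgroup. Each leaf is one of the following: a group $\gl(m,\Z)$; a Fouxe-Rabinovitch group; a free abelian group generated by partial conjugations; or a free abelian group generated by transvections, with coordinates given by matrix entries on homology.

\section{The Dehn function of a Fouxe-Rabinovitch group}\label{s:FR}

\subsection{Framed trees}

Let $Q=Q_1*\cdots*Q_k*F_m$ be as in the introduction. Put $Y=Q\times\{1,\dots,k\}$ and $\Omega=\bigsqcup_i Q/Q_i$. Each $\omega=qQ_i$ determines a subset $Y_\omega=qQ_i\times\{i\}$ of $Y$, which we view as a copy of the Cayley graph of $Q_i$.

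Let $E=E(Q)$ be the group of tuples $(\phi;g_1,\dots,g_k)$ with $\phi\in\aut(Q)$ and $\phi|_{Q_i}=\ad(g_i)$. It acts on $Y$ by $(q,i)\mapsto(\phi(q)g_i,i)$, permuting the $Y_\omega$ isometrically. Let $M=M(Q)$ be its quotient by the tuples $(\ad(q);q,\dots,q)$. For the rest of this subsection assume $k\geq1$ and $k+m\geq2$. The group $Z=\prod Z(Q_i)$ is central in $E$ and in $M$, with
\[E/Z=\hFR,\qquad M/Z=\FR.\]

A \emph{Grushko tree} is a minimal simplicial $Q$-tree with trivial edge stabilizers whose nontrivial vertex stabilizers are the conjugates of the $Q_i$. We identify the vertices with nontrivial stabilizer with $\Omega$. Unless the tree is said to be \emph{subdivided}, all other vertices have valence at least three. A \emph{framing} of $T$ is a $Q$-equivariant family $p$ of maps $p_\omega\colon\Omega-\{\omega\}\to Y_\omega$ such that $p_\omega$ is constant on each component of $T-\omega$. So $p_\omega$ assigns a value to each direction at $\omega$. Put
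\[d(p,p')=\sup_{\omega,\alpha}d(p_\omega(\alpha),p'_\omega(\alpha)).\]
Let $X$ be the graph whose vertices are the framed Grushko trees, up to equivariant isomorphism. We join $(T,p)$ to $(T',p)$ if $T$ collapses onto $T'$, and $(T,p)$ to $(T,p')$ if $d(p,p')=1$. Two framings of one tree are joined by a path of length $d(p,p')$.

For $x=(T,p)$, let $Y_x$ be obtained from $T$ by replacing each $\omega$ with $Y_\omega$ and attaching the incident edges according to $p$. This is a median graph containing $Y$. Its walls are the edges of $T$ and the walls of the $Y_\omega$.

The graph $X$ is connected because the spine of relative Outer space is \cite{GL}. It is locally finite because only finitely many directions at $\omega$ can have the same value. The $M$-orbit of $x$ is determined by the finite labelled graph $Y_x/Q$, and the stabilizer of $x$ embeds in the symmetry group of that graph. So $M$ acts properly and cocompactly on $X$. For $z=(z_i)\in Z$ we have $d(p,zp)=\max|z_i|$, so $Z$ is undistorted in $M$ and hence in $E$. By Lemma~\ref{l:tools}(2), it suffices to prove the upper bounds of Theorem~\ref{A} for $M$ and $E$.

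A \emph{splitting} is a nontrivial $Q$-tree $\tau$ obtained by collapsing an invariant forest in a Grushko tree. Let $X_\tau\subset X$ be spanned by the $(T,p)$ such that $T$ collapses onto $\tau$. The following is a framed version of the retraction of Handel and Mosher \cite{HM1}.

\begin{lemma}\label{l:retract}
Any $x,x'\in X_\tau$ are joined in $X_\tau$ by a path of length at most $d(x,x')+2$.
\end{lemma}

\begin{proof}
For each half-edge $h$ of $\tau$ choose, equivariantly, a point $\alpha_h\in\Omega$ whose image in $\tau$ lies in the direction of $h$. Let $(T,p)\in X$. Replace each vertex $v$ of $\tau$ having nontrivial stabilizer by a copy of the minimal subtree $T_v\subset T$ of that stabilizer. Attach each half-edge $h$ at $v$ to the point of $T_v$ nearest to $\alpha_h$. The result is a Grushko tree. We frame it by keeping the values of the directions in the $T_v$, and giving a half-edge $h$ attached at $\omega$ the value $p_\omega(\alpha_h)$.

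Collapse maps preserve minimal subtrees and nearest points. If $h$ is attached at a point of $T_v$ other than $\omega\in T_v$, then the direction from $\omega$ to that point has value $p_\omega(\alpha_h)$. So this map $X\to X_\tau$ takes a collapse to a collapse or an equality, with the same framing on both trees. It does not increase $d(p,p')$. It is therefore $1$-Lipschitz, and it takes each $x\in X_\tau$ to $x$ or to a collapse of $x$.
\end{proof}

So $X_\tau$ is connected, and the stabilizer of $\tau$ in $M$ acts on it properly and cocompactly. Suppose that $\tau$ has one orbit of edges. By choosing representatives that fix an edge, we see that the stabilizer is, up to finite index,
\begin{equation}\label{e:stab}
E(H_1)\times E(H_2)\ \text{ if }Q=H_1*H_2,\qquad H\rtimes E(H)\ \text{ if }Q=H*_{\{1\}}.
\end{equation}
Here the vertex groups carry their induced decompositions.

Call a decomposition of $H$ \emph{sporadic} if it has type $(1,0)$, $(0,1)$, $(2,0)$ or $(1,1)$. In the first two cases $E(H)$ is $Q_1$ or finite. In the other two there is an invariant one-edge splitting. Then $E(H)$ is virtually $H\rtimes(Q_1\times Q_2)$ or $H\rtimes(Q_1\times Q_1)$, where the action on $H$ has linear growth. By Lemma~\ref{l:tools}(1), both $E(H)$ and $H\rtimes E(H)$ are polynomial when $H$ is sporadic.

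\subsection{Reduction to stabilizers of splittings}

Assume that $k\geq1$ and $k+m\geq3$. Fix $o=(T_0,p^0)\in X$ such that $T_0$ has vertex set $\Omega$; the rose in \cite[Figure~1]{DSW} gives such a tree.

A \emph{morphism} $f\colon S\to S'$ of subdivided Grushko trees is an equivariant map taking edges to edges. The \emph{volume} $\vol(S)$ is the number of orbits of edges, which is at least $2$. A morphism is a composition of folds, each lowering the volume by one. A fold identifies adjacent edges in pairs, so it takes a geodesic into the $1$-neighbourhood of the geodesic between the images of its endpoints. This gives the usual bounded cancellation estimate (compare \cite{BFH}):
\begin{itemize}
\item[(BC)] If $f$ is injective on a segment $I\subset[c,d]$, then $f(I)$ lies in $[f(c),f(d)]$, apart from at most $\vol(S)$ edges at each end.
\end{itemize}
Suppose that an edge of $S'$ has exactly one preimage. Collapsing all other orbits of edges in $S$ and in $S'$ then gives the same one-edge splitting $\sigma$, and we say that $f$ \emph{keeps} $\sigma$. Every morphism in a factorization of $f$ then keeps $\sigma$. If $\vol(S)<2\vol(S')$, then $f$ keeps some splitting.

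A \emph{chain} for $x=(T,p)$ is a sequence of morphisms
\[S_0\to S_1\to\cdots\to S_r=T,\]
where $S_0$ is a subdivision of $T_0$ and the composite is injective on each edge of $T_0$. The identity of $\Omega$ extends to a chain with one step. If we factor a step into folds, the intermediate trees are covered by embedded edges of $T_0$. They are therefore minimal, and we again have a chain. We frame $S_j$ by giving each direction the value of its image in $T$. This defines a vertex $x_j=(S_j,p^j)$ of $X$.

If $x'=(T',p')$ is adjacent to $x$, we can \emph{transfer} the chain to $x'$. This is similar to the combing of fold sequences in \cite{HM2}.
\begin{itemize}
\item If $T'=T$, use the same trees.
\item If $T'$ is a collapse of $T$, collapse in each $S_j$ the preimages of the collapsed edges. No edge of $T_0$ is collapsed completely, since its endpoints are distinct in $T'$.
\item If $T$ is a collapse of $T'$, replace $S_j$ by the minimal subtree $S_j'$ of $S_j\times_TT'$. It is the union of the segments $[\alpha,\beta]$ with $\alpha,\beta$ adjacent in $T_0$, and these embed in $T'$. So there are induced morphisms $S'_j\to S'_{j+1}$. Add an initial step from a subdivision of $T_0$ to $S_0'$. This step keeps every one-edge collapse of $T_0$.
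\end{itemize}
In the last two cases, a splitting kept by a step of the collapsed chain is kept by the corresponding step of the uncollapsed chain.

\begin{lemma}\label{l:near}
If $d(o,x)\leq n$, then every chain for $x$ has $\log\vol(S_0)=O(n+1)$ and $d(o,x_j)=O(n^2)$ for all $j$.
\end{lemma}

\begin{proof}
The subtrees collapsed along an edge of $X$ have bounded diameter. So distances between points of $\Omega$ change by a bounded factor along each edge, which gives the first statement.

We claim that $d(p^j,p^0)\leq d(p,p^0)\leq n$. Let $\omega=\alpha_0,\alpha_1,\dots,\alpha_l=\alpha$ be a geodesic in $T_0$. Its image in $S_j$ leaves $\omega$ for the last time along some $[\alpha_{i-1},\alpha_i]$, in the direction of $\alpha$. This segment embeds in $T$, so $p^j_\omega(\alpha)=p_\omega(\alpha_i)$. Since $p^0_\omega(\alpha)=p^0_\omega(\alpha_i)$, the claim follows.

Now transfer the chain along a geodesic from $x$ to $o$. By the claim, each transfer moves $x_j$ a distance at most $2n+1$. In a chain for $o$ all morphisms are isomorphisms, so $x_j$ ends at $o$.
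\end{proof}

A chain is \emph{good} if each step keeps a splitting. A chain as in Lemma~\ref{l:near} can be made good by inserting $O(n+1)$ trees. To do so, factor it into folds, and insert the trees on both sides of each fold at which $\lfloor\log_2\vol\rfloor$ changes.

A good chain determines a path from $o$ to $x$. First change the framing of $T_0$ to reach $x_0$. Then join $x_j$ to $x_{j+1}$ by a shortest path in $X_\tau$, where $\tau$ is given by all the edges of $S_{j+1}$ having one preimage in $S_j$. This subpath lies in $X_\sigma$ for every $\sigma$ kept by the step. It has length $O(n^2)$ by Lemmas~\ref{l:retract} and~\ref{l:near}.

\begin{proposition}\label{p:stab}
If the stabilizers in $M$ of the one-edge splittings are polynomial, then $M$ is polynomial.
\end{proposition}

\begin{proof}
Take a loop of length $n$ in $X$ based at $o$. Call a loop \emph{small} if it has length $\poly(n)$ and lies in $X_\sigma$ for a one-edge splitting $\sigma$. There are finitely many orbits of such $\sigma$, so small loops have area $\poly(n)$.

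Start with the trivial chain for $o$ and transfer it around the loop. Only a collapse can destroy goodness. Before each collapse we therefore insert $O(n)$ trees as above, using the volumes of the collapsed trees to choose them. The chain is then good both before and after the collapse. Every chain that occurs has $O(n^2)$ steps.

When a step is refined, its old and new paths lie in a common $X_\sigma$ and form a small loop. When a chain is transferred, join each $x_j$ to the corresponding vertex $x_j'$ by at most one collapse and $O(n)$ changes of framing. For $j=r$ use the edge of the given loop. Corresponding steps keep a common splitting, so each quadrilateral $x_j,x_{j+1},x'_{j+1},x_j'$ is a small loop. The initial loop through $o,x_0,x_0'$ is also small. The final chain is a chain for $o$, and its path is constant. We have cut the given loop into $O(n^3)$ small loops.
\end{proof}

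\subsection{Adding a base point}

The next proof uses medians to build Lipschitz sections, an idea that goes back to Mosher \cite{Mo}. Its last step plays the role of the bound on corridor lengths in \cite{BG}.

\begin{proposition}\label{p:point}
If $Q$ has type $(3,0)$ or $(2,1)$, then $M$ and $E$ are polynomial.
\end{proposition}

\begin{proof}
All vertex groups of one-edge splittings are sporadic. So $M$ is polynomial by \eqref{e:stab} and Proposition~\ref{p:stab}.

Let $X^\bullet$ be the union of the graphs $Y_x$ for $x\in X$, with the following extra edges. For each edge of $X$, join every vertex of the first fibre to its image in the second, under the collapse or under the identification of vertex sets. The group $E$ acts properly and cocompactly on $X^\bullet$. For $a,b,c\in Y$, taking the median in each $Y_x$ gives a \emph{section} $\mu(a,b,c)$ of $X^\bullet\to X$. Collapses preserve medians, and a change of framing moves a median by at most $3$. So sections are uniformly Lipschitz, and the image under a section of a loop of length $\poly(n)$ in $X$ has area $\poly(n)$. Each $y\in Y$ gives the section $\mu(y,y,y)$.

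For $x\in Mo$ the vertex set of $Y_x$ is $Y$. So, at linear cost in length and area, we may assume that a given loop has the following form. There are points $y_0,\dots,y_n=y_0$ of $Y$ and a cyclic sequence $z_0,\dots,z_{n-1}$ in $Mo$ with consecutive terms a bounded distance apart. The points $y_i,y_{i+1}$ are equal or adjacent in $Y_{z_i}$. The loop follows the section $y_i$ from $z_{i-1}$ to $z_i$ and then steps to $y_{i+1}$. We use the same name for a point of $Y$ and its image in a Grushko tree.

\smallskip
\emph{Step 1: a length estimate.} Let $x=(T,p)$ be within distance $\poly(n)$ of $z_0$. Let $A,B$ be vertices of $Y_x$ such that every wall separating them separates $y_i$ from $y_{i+1}$. We claim that
\begin{equation}\label{e:len}
d(A,B)\leq(l+1)\poly(n)
\end{equation}
whenever some orbit of edges of $T$ contains at most $l$ edges separating $A$ from $B$.

The distance between the projections of $y_i$ and $y_{i+1}$ to $Y_\omega$ is at most $1$ over $z_i$, and changes by at most $2$ along an edge of $X$. So each $Y_\omega$ on the geodesic from $A$ to $B$ contributes $\poly(n)$. It remains to bound the length of a subsegment of $[y_i,y_{i+1}]\subset T$ that avoids the given orbit. Such a subsegment lies in a bounded neighbourhood of the minimal subtree $T_H$, where $H$ is a vertex stabilizer of the corresponding one-edge splitting. The graph $T_H/H$ has boundedly many edges.

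We may assume that $T_H$ is not a point. As $H$ is sporadic, for every Grushko tree $T'$ the graph $T'_H/H$ is a segment, a circle, or a circle with a stem. Call the edges of $T'_H$ over the segment or circle \emph{essential}. A geodesic crosses any two $H$-orbits of essential edges the same number of times, up to an error of $2$. It goes once round the circle between any two visits to the stem. Some essential orbit survives each collapse, and keeps its crossing number. The crossing numbers of $[y_i,y_{i+1}]$ are at most $1$ over $z_i$, so they are $\poly(n)$ over $x$. This proves \eqref{e:len}.

\smallskip
\emph{Step 2: reduction to squares.} For $0\leq j\leq i\leq n$ let $\Sigma_{ij}=\mu(y_0,y_i,y_j)$. The sections $\Sigma_{ij}$ and $\Sigma_{i+1,j}$ are within distance $1$ over $z_i$, and $\Sigma_{ij}$ and $\Sigma_{i,j+1}$ are within distance $1$ over $z_j$. Map the triangular grid of indices to $X^\bullet$ by sending $(i,j)$ to $\Sigma_{ij}(z_0)$. Each edge of the grid follows one section to the relevant $z_i$ or $z_j$, steps to the other section, and returns. Treat the diagonal edges from $(i,i)$ to $(i+1,i+1)$ in the same way.

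Since $\Sigma_{ii}=y_i$, the diagonal is the given loop, up to loops in sections. The other two sides of the grid lie in the section $y_0$. After removing backtracking, each triangle along the diagonal is a loop of length at most $3$. So it suffices to fill a square.

Write $a,a'$ for $y_i,y_{i+1}$ and $b,b'$ for $y_j,y_{j+1}$. The corners of the square are the sections
\[A=\mu(y_0,a,b),\quad B=\mu(y_0,a',b),\quad C=\mu(y_0,a,b'),\quad D=\mu(y_0,a',b').\]
Let $\gamma$ be any path of length $\poly(n)$ from $z_i$ to $z_j$. Up to loops in sections, the square runs along $\gamma$ in $A$, back in $C$, forward in $D$ and back in $B$. We will find $\gamma$ and a vertex $t$ on it such that:
\begin{itemize}
\item[(i)] $d(A,B)$ and $d(C,D)$ are $\poly(n)$ from $z_i$ up to $t$;
\item[(ii)] $d(A,C)$ and $d(B,D)$ are $\poly(n)$ from $t$ up to $z_j$.
\end{itemize}
The square then consists of four strips of polynomial width and one loop in $Y_t$. The fibres satisfy a uniform quadratic isoperimetric inequality, and the maps between adjacent fibres are uniformly Lipschitz. So all five pieces have area $\poly(n)$.

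\smallskip
\emph{Step 3: choosing the path.} Translate so that $z_i=o$. Let $\gamma$ be the path of a good chain $S_0\to\cdots\to S_r$ for $z_j$, with $r=O(n)$. A wall separates $A$ from $B$ exactly when it separates $a$ from $a'$ and $y_0$ from $b$. The other three pairs are similar, so \eqref{e:len} applies to all four. If $a,a'$ lie in one $Y_\omega$, then (i) holds along the whole of $\gamma$ and we take $t=z_j$. Otherwise $[a,a']$ is an edge of $T_0$, so it embeds in every tree of the chain.

In $S_h$, let $I_h=[a,a']\cap[b,b']$. Let $U_h$ be the set of edges of $[a,a']$ that separate $y_0$ from both $b$ and $b'$. Let $V_h$ be the set of edges of $[b,b']$ that separate $y_0$ from both $a$ and $a'$. Each of these is a segment. An edge separating $A$ from $B$, or $C$ from $D$, lies in $U_h\cup I_h$. An edge separating $A$ from $C$, or $B$ from $D$, lies in $V_h\cup I_h$. We have the following three facts.
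\begin{itemize}
\item One of $U_h,V_h$ is empty. Otherwise we would have two edges of a tree such that each side of one meets each side of the other.
\item $|I_h|\leq2\vol(S_h)+1$. This follows from (BC), as $[b,b']$ has length at most $1$ in $S_r$.
\item If $|U_h|>2\vol(S_h)$, then $U_{h'}\neq\emptyset$ for all $h'\geq h$. This is (BC) applied to $[y_0,b]$ and $[y_0,b']$.
\end{itemize}
Let $h_0$ be the first index with $|U_{h_0}|>2\vol(S_{h_0})$, or $r+1$ if there is none. Note that $h_0\geq1$. For $h<h_0$, at most $5\vol(S_h)$ edges lie in $U_h\cup I_h$, so some orbit contributes at most $5$. By \eqref{e:len}, the bounds in (i) hold at $x_h$. For $h\geq h_0$ the set $V_h$ is empty, and in the same way the bounds in (ii) hold at $x_h$.

The subpaths of $\gamma$ from $o$ to $x_0$ and from $x_h$ to $x_{h+1}$ each lie in some $X_\sigma$. The number of edges of $\sigma$ separating two sections is constant on $X_\sigma$. By \eqref{e:len}, a polynomial bound at one end of such a subpath therefore gives one along all of it. So we may take $t=x_{\min(h_0,r)}$.
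\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{A}]
The sporadic types and the types $(3,0)$ and $(2,1)$ have been dealt with. For type $(0,2)$, the group $\out(F_2)$ is virtually free and $\aut(F_2)$ is a CAT(0) group \cite{PRW}. For types $(4,0)$ and $(1,2)$, the vertex group of a one-edge HNN splitting is sporadic. Each vertex group of a one-edge amalgam is sporadic or has type $(3,0)$ or $(0,2)$. So $M$ is polynomial by \eqref{e:stab} and Proposition~\ref{p:stab}.
\end{proof}

\section{Exponential lower bounds}\label{s:low}

We use a variant of the method of bounding area by central extensions \cite{BMS}.

\begin{lemma}\label{l:area}
Let $U$ be a finitely generated free abelian group and $\mathcal U\leq\gl(U)$ a unitriangular group. Let $G$ be a finitely presented group with a homomorphism to $(\Z^2\otimes U)\rtimes(\SL(2,\Z)\times\mathcal U)$. Suppose that words $g_n,h$ of length $O(n)$ commute in $G$ and map to $a_n\otimes u$ and $b\otimes u$, where $u\neq0$. If $|\det(a_n,b)|$ grows exponentially, then the area of $[g_n,h]$ grows at least exponentially.
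\end{lemma}

\begin{proof}
The bilinear map $(a\otimes v,a'\otimes v')\mapsto\det(a,a')\,vv'$ defines a central extension of $\Z^2\otimes U$ by ${\rm Sym}^2U$, on which $\SL(2,\Z)\times\mathcal U$ acts. Lift the generators of $G$ to the resulting semidirect product. Relators lift to elements of ${\rm Sym}^2U$, and conjugation on this subgroup is unipotent. So a null-homotopic word of length $O(n)$ and area $\alpha$ lifts to an element of size $\poly(\alpha+n)$. The word $[g_n,h]$ lifts to $2\det(a_n,b)u^2$.
\end{proof}

\begin{proposition}\label{p:low}
If $\ex(\G)\geq2$, then $\out(A_\G)$ and $U(A_\G)$ have at least exponential Dehn function. If $\ex(\G)\geq1$, then so do $\aut(A_\G)$ and $\widehat U(A_\G)$. The lower bounds in Theorem~\ref{A} also hold.
\end{proposition}

\begin{proof}
Choose $L$ and a core such that the other $L$-components have total weight at least $2$. We may assume that a core with three members contains at most one singleton.

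\smallskip
\emph{Step 1: a virtually free quotient.} Choose a vertex $v_C$ in each $L$-component $C$, lying in $L^\perp$ if $C$ is active. Let $Q$ be the quotient of $A_\G$ in which all other vertices are killed and $v_C^2=1$ whenever $C$ is not a singleton. It is a free product of cyclic groups.

There are at least two active components, so a transvection that moves a vertex of $L$ has its multiplier in $L$. Hence $\out^0(A_\G)$ acts on the quotient $A_{\G-L}$. If $C$ is not a singleton, a generator with multiplier in another $L$-component acts on $C$ by a conjugation. So the conjugacy class of $A_C$ in $A_{\G-L}$ is invariant. Let $G$ be the finite-index subgroup of $\out^0(A_\G)$ or $U^0(A_\G)$ that acts trivially on $H_1(A_\G;\Z/2)$. It follows that $G$ maps to $\out(Q)$, preserving the conjugacy class of each finite factor.

Let $F\leq A_\G$ be the free group on the $v_C$ with $C$ in the core, and let $H$ be its image in $Q$. If the core has two members, let $H_0=H$ and let $V\cong\Z^2$ be its abelianization. Otherwise let $H_0\leq H$ consist of the words of even length. Let $V$ be the largest torsion-free abelian quotient of $H_0$ on which $H-H_0$ acts as $-1$. Then $V\cong\Z^2$ is the translation lattice of the action of $H$ on the plane in which the three generators are half-turns about non-collinear points.

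There is a $\phi\in G$ that preserves $F$, fixes the vertices outside the core, and acts on $V$ by a hyperbolic matrix in $\SL(2,\Z)$. Indeed, the two elementary matrices with off-diagonal entry $2$ are realized in the first case by squares of transvections. In the second case they are realized by products of the $\pi_C^{v_{C'}}$ with $C,C'$ in the core.

\smallskip
\emph{Step 2: the loops.} Outside the core there is a singleton $\{x\}$, or there are two non-singletons $C_1,C_2$. For $w\in F$, let $\alpha_w,\beta_w$ be given by $x\mapsto wx$ and $x\mapsto xw^{-1}$ in the first case. In the second case let them conjugate $C_1$ and $C_2$, respectively, by $w$. Fix a square $w\in F$ with nonzero image in $V$. Then $\Lambda=\langle\phi,\alpha_w,\beta_w\rangle$ lies in $G$, and
\[g_n=\phi^n\alpha_w\phi^{-n}=\alpha_{\phi^n(w)}\]
commutes with $\beta_w$.

Let $\Pi$ be the group of pairs $(\psi_1,\psi_2)$ of automorphisms of $H$ with the same outer class. On $Q$, an element $\lambda\in\Lambda$ satisfies $\lambda(x)=w_1xw_2^{-1}$, or $\lambda(v_{C_i})=w_iv_{C_i}w_i^{-1}$, for unique $w_1,w_2\in H$. The formula $\psi_i=\ad(w_i)^{-1}\lambda|_H$ defines a homomorphism $\Lambda\to\Pi$. Writing $\psi_2=\ad(h)\psi_1$ identifies $\Pi$ with $H\rtimes\aut(H)$. So a finite-index subgroup of $\Pi$ containing the image of $\Lambda$ maps to $V\rtimes\SL(V)$. The images of $g_n$ and $\beta_w$ are the classes of $\phi^n(w)$ and $w^{-1}$ in $V$. By Lemma~\ref{l:area} with $U=\Z$, the words $[g_n,\beta_w]$ have at least exponential area in $\Pi$.

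\smallskip
\emph{Step 3: a Lipschitz map.} It now suffices to extend $\Lambda\to\Pi$, up to bounded error, to a coarsely Lipschitz map $G\to\Pi$, since such a map pushes fillings forward. The group $\Pi$ acts properly and cocompactly on the connected graph whose vertices are Grushko $H$-trees with two marked points and whose edges are collapses. Here the orbits of the marked points count as vertices of the tree.

Send a Grushko $Q$-tree $T$ to its minimal $H$-invariant subtree. As marked points take the projections of the two ends of the axis of $x$, or of the fixed points of $v_{C_1}$ and $v_{C_2}$. This takes collapses to collapses or equalities, so it is Lipschitz. It is $\Lambda$-equivariant on the $\Lambda$-orbit of the standard tree for the free product $Q$. Composing with the orbit map of $G$ gives the required extension.

\smallskip
For the groups in $\aut(A_\G)$, replace $Q$ by $Q*\Z/2$ and extend automorphisms by the identity. The new factor behaves as one more component of weight $1$. Conjugating it by $w$ is realized, up to an inner automorphism, by $\ad(w^{-1})$. For Fouxe-Rabinovitch groups, treat the $k$ factors as active non-singletons and the $m$ free generators as active singletons. The types excluded in Theorem~\ref{A}(1) have a core with weight at least $2$ outside it. Those excluded in Theorem~\ref{A}(2) have one with weight at least $1$ outside it. The same proof applies.
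\end{proof}

\begin{proposition}\label{p:twist}
Suppose that no two vertices of $\G$ have the same star, and that $\G$ has a twisted pair. Then $\out(A_\G)$ and $\aut(A_\G)$ have at least exponential Dehn function.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:low} we may assume $\ex(\G)\leq1$. Let $x_1,x_2,y$ be as in the definition and put $L=\lk(x_1)$. Let $U\leq H_1(A_\G)$ be spanned by the vertices $v\neq x_1,x_2$ with $L\subset\st(v)$. These include $y$. None of them has link $L$, and no two of them have the same link, since in either case $\{x_1\}$ would be a singleton outside a core.

It follows that the generators preserve $U$ and $\langle x_1,x_2\rangle\oplus U$, and that no two of the vertices spanning $U$ can be transvected by each other. So the action on $U$ is triangular, and a finite-index subgroup maps to
\[{\rm Hom}(\Z^2,U)\rtimes(\SL(2,\Z)\times\mathcal U)\]
with $\mathcal U$ unitriangular. Let $t$ be the twist $x_1\mapsto x_1y$. Let $\phi$ be a product of transvections between $x_1$ and $x_2$ that is hyperbolic on $\Z^2$. The automorphism $\phi^nt\phi^{-n}$ multiplies $x_1$ and $x_2$ by powers of $y$, so it commutes with $t$. Lemma~\ref{l:area} applies.
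\end{proof}

\section{Polynomial upper bounds}\label{s:up}

In this section $\ex(\G)\leq1$, and $G$ is $U^0(A_\G)$ or $\out^0(A_\G)$. In the second case we assume that no two vertices have the same star and that there is no twisted pair. All generators are understood to lie in $G$.

\subsection{Sets with a core}

Let $\call$ be the set of all $L$ that have a core. For $L\in\call$, the group $A_{L^\perp}$ is the free product of the groups $A_{C\cap L^\perp}$, for the active non-singletons $C$, and the free group on the active singletons. Let $\FR_L$ and $\hFR_L$ be the associated groups. Put $W_L=L^\perp\cup Z(L)$, so that $A_{W_L}$ is the centralizer of $A_L$.

Let $N_L\leq\aut(A_\G)$ be generated by the $\pi_C^v$, with $C$ active and $v\in W_L$, and by the transvections in $G$ that multiply an active singleton by a vertex of $W_L$. Let $K_L\leq G$ be the RORG preserving $A_{L\cup C\cup C'}$ for all active $C,C'$, possibly equal. An automorphism is \emph{$L$-standard} if it preserves $A_L$ and $A_{L\cup C}$ for each active $C$. Here we mean the subgroups themselves and not just their conjugacy classes.

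\begin{lemma}\label{l:core}
Let $L\in\call$.
\begin{enumerate}
\item There is at most one inactive $L$-component, and it is not a singleton. No proper subset of $L$ is in $\call$. The group $\FR_L$ is polynomial. So is $\hFR_L$ if there is an inactive component or if $\ex(\G)=0$.
\item A generator with multiplier $u$ can be normalized to be $L$-standard, with two exceptions, in both of which $u\in L^\perp$. They are the transvections of active singletons, and the partial conjugations that separate two active components not containing $u$. The exceptions do not lie in $K_L$.
\item The image of $N_L$ in $G$ lies in $K_{L'}$ for all $L'\in\call-\{L\}$. If $D$ is an inactive $L$-component and $\partial D\subset\st(v)$, then $\pi_D^v\in K_{L'}$ for all $L'\in\call$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first and last statements follow from the bound on the excess and Theorem~\ref{A}. If $L'\subsetneq L$, then $L-L'$ and all the active $L$-components lie in one $L'$-component. This is not a singleton, and there is at most one other $L'$-component. So $L'$ has no core.

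(2) This is clear if $u\in L$. Suppose that $u$ lies in the $L$-component $C$. A transvection with multiplier $u$ cannot move a vertex of $L$, since such a vertex has a neighbour in an active component other than $C$. If it moves a vertex of another component, then that component is a singleton, hence active, and $u\in L^\perp$. Otherwise it is $L$-standard.

Now let $\Delta$ be the union of $L$ and the active components other than $C$. A partial conjugation that is the identity on $\Delta$ is $L$-standard. If $u\notin L^\perp$, then $\Delta-\st(u)$ is connected, so we can normalize to achieve this. If $u\in L^\perp$, we can do so except in the stated case. The last statement follows from \cite[Lemma~2.2]{DW}.

(3) Let $C$ be an $L$-component with $\partial C\subset\st(v)$, and suppose that $\pi^v_C\notin K_{L'}$. By (2), there are two active $L'$-components disjoint from $\st(v)$, one contained in $C$ and one disjoint from it. Each vertex of $L'$ has a neighbour in both, so $L'\subset\partial C\subset L$. Hence $L'=L$ and $C$ is active. If a transvection in $N_L$ moves $x$ and is not in $K_{L'}$, then $L'=\lk(x)=L$.
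\end{proof}

In particular, every element of $K_L$ has an $L$-standard representative. For $\calb\subset\call$ put $K_\calb=\bigcap_{L\in\calb}K_L$, with $K_\emptyset=G$. The group $G$ is generated by inversions, transvections, and partial conjugations of single components. By Lemma~\ref{l:core}(2), it is therefore generated by $K_\calb$ and the $N_L$ with $L\in\calb$.

Let $\G_L$ be obtained from $\G$ by deleting the inactive $L$-component, if there is one. We can view $N_L$ as a subgroup of $\aut(A_{\G_L})$, where it contains $\ad(w)$ for all $w\in A_{W_L}$. Let $N_L^u\leq N_L$ be generated by the given generators other than twists. Let $\bar N_L$ and $\bar N_L^u$ be the images in $\out(A_{\G_L})$. Let $H_L\leq\bar N_L$ be the image of the group of elements of $N_L$ whose outer classes lie in $K_L$.

\begin{lemma}\label{l:NL}
\begin{enumerate}
\item The group $\bar N^u_L$ is an extension of a finite-index subgroup of $\FR_L$ by a finitely generated central subgroup. For each twist $t\in N_L$ and each $\phi\in N_L$, the commutator $[t,\phi]$ lies in $N^u_L$ and is central in $N_L$.
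\item The group $\bar N_L$ is polynomial, and $H_L$ is finitely generated and polynomially distorted in it.
\item Let $\psi$ be a product of $L$-standard generators, and let $s$ be a generator of $N_L$ with multiplier $v$. On $A_{\G_L}$, the automorphism $\psi s\psi^{-1}$ is a product of at most $|\psi(v)|$ generators of $N_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $N_L$ fixes $L$, preserves $A_{W_L}$, and conjugates each active non-singleton $C$ by an element of $A_{W_L}$. Restricting to $A_{W_L}$ and killing $Z(L)$ gives a map $N_L\to\hFR_L$. By \cite[Theorem~D]{DW}, its image and the inversions of the singletons generate a finite-index subgroup. The inversions normalize the image, so the image has finite index.

The kernel is generated by the twists and by the $\pi_C^z$, where $C$ is an active non-singleton and $z\in Z(L)\cup Z(C\cap L^\perp)$. Let $Z_L$ be generated by these $\pi_C^z$. It consists of the elements of $N_L$ that are trivial on $A_{W_L}$. The description of the elements of $N_L$ shows that $Z_L$ is central.

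If $N_L$ contains a twist $t\colon x\mapsto xz$, then $x$ is the only active singleton, because there is no twisted pair. So $N_L$ preserves the exponent sum of $x$. On $A_{W_L}$, the twist multiplies each element by $z$ raised to this exponent sum. Hence $[t,\phi]\in Z_L$ for all $\phi\in N_L$. This proves (1).

It also shows that the kernel of $\bar N_L\to\FR_L$ is finitely generated abelian and is acted on unipotently. By Lemma~\ref{l:tools}(1), $\bar N_L$ is polynomial and this kernel is polynomially distorted. The kernel lies in $H_L$. Consider the Grushko tree of $A_{L^\perp}$ whose quotient has a central vertex with trivial group, a leg for each factor and a loop for each singleton. The image of $H_L$ in $\FR_L$ fixes this tree. It has finite index in the stabilizer, as it contains the $\pi_C^v$ with $v\in C\cap L^\perp$. That stabilizer is finite for type $(0,2)$, and is undistorted by Lemma~\ref{l:retract} otherwise. This proves (2).

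For (3), note that $\psi$ preserves $A_{Z(L)}$ and each $A_{Z(L)\cup(C\cap L^\perp)}$. In the untwisted case it preserves $A_{L^\perp}$ as well. So $\psi\pi_C^v\psi^{-1}$ conjugates $C$ by $\psi(v)$, which is a word in $Z(L)$ and one set $C'\cap L^\perp$. For an active singleton $x$ we have $\psi(x)\in x^{\pm1}A_{Z(L)}$. So the conjugate of a transvection of $x$ multiplies $x$ on one side by $\psi(v)^{\pm1}$. In both cases we can factor the automorphism letter by letter.
\end{proof}

\subsection{Polynomial growth}

\begin{lemma}\label{l:growth}
Let $\calb\subset\call$. Let $\Theta\subset\G$ meet at most one active $L$-component for each $L\in\call-\calb$. If $s_1,\dots,s_n$ are generators that lie in $K_\calb$ and preserve $A_\Theta$, then $|s_n\cdots s_1(v)|\leq\poly(n)$ for all $v\in\Theta$.
\end{lemma}

\begin{proof}
A \emph{piece} is a single vertex or a component of some $\G-\st(u_0)$. For a word $w$, let $n_{\{x\}}(w)$ be the number of letters $x^{\pm1}$ in $w$. For a larger piece $P$, delete the letters of $\partial P$ from $w$, and let $n_P(w)$ be the number of maximal blocks of letters from $P$. Swapping commuting letters does not change these numbers, and cancellation does not increase them. We define $n_P(g)$ using any reduced word for $g$.

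Give a piece $P$ \emph{rank} $0$ if it is disjoint from $(\partial P)^\perp$, rank $1$ if it is a vertex, and rank $2$ otherwise. Write $R\prec P$ if $|\partial R|<|\partial P|$, or if $\partial R=\partial P$ and $R$ has smaller rank. We claim that for each $s=s_i$ and $g\in A_\Theta$,
\begin{equation}\label{e:tri}
n_P(s(g))\leq n_P(g)+2\sum_{R\prec P}n_R(g)+2.
\end{equation}
The lemma follows by induction along $\prec$.

We may assume that $P$ meets $\Theta$, since otherwise the left side is zero. Inversions change nothing, so let $s$ have multiplier $u$. The term $+2$ allows us to normalize $s$ as we like. If $s$ conjugates a component $R$ of $\G-\st(u)$, or transvects a vertex $R$, this inserts at most $2n_R(g)$ letters $u^{\pm1}$ into a reduced word for $g$. Each inserted letter raises $n_P$ by at most one.

\smallskip
\emph{Case 1: $P$ has more than one vertex.} If $u\in\partial P$, the count does not change. If $u\notin P\cup\partial P$, we can normalize $s$ to be the identity on $P\cup\partial P$, and again the count does not change.

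Let $u\in P$, and let $P$ be a component of $\G-\st(u_0)$. Then $u_0$ is adjacent to all of $\partial P$ and not to $u$. So a transvection with multiplier $u$ fixes $\partial P$, and so does a partial conjugation once it is normalized to fix $u_0$. Letters inserted next to letters of $P$ do not change the count. Every other piece $R$ moved by $s$ is a component of $\G-\partial P$ with $\partial R\subset\partial P\cap\lk(u)$. If $\partial R=\partial P$, then $P$ has rank $2$. So $R\prec P$, unless $\partial R=\partial P$ and $R$ also has rank $2$.

In that case put $L=\partial P$. Then $P$, $R$ and the component of $u_0$ form a core, and $s$ separates the last two. So $L\notin\calb$. Hence $\Theta$ does not meet $R$, and $n_R(g)=0$.

\smallskip
\emph{Case 2: $P=\{x\}$.} Only $u=x$ matters. Put $L=\lk(x)$. If $s$ is a twist of $w$, then $\st(w)\subsetneq\st(x)$, so $\{w\}\prec P$. Every other piece $R$ moved by $s$ is an $L$-component, and $R\prec P$ unless $R$ is active. If $s$ cannot be normalized to fix all the active $L$-components, then $L\in\call-\calb$. In that case $n_R(g)=0$ for each active $R\neq P$. This proves \eqref{e:tri}.
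\end{proof}

For an outer automorphism $\Phi$, let $\|\Phi\|$ be the minimum of $\max_v|\phi(v)|$ over $\phi\in\Phi$. This is submultiplicative and does not increase under restrictions or projections.

\begin{proposition}\label{p:slow}
A RORG $R$ in which $\|\Phi\|\leq\poly(|\Phi|_R)$ is polynomial. In particular, $K_\call$ and its preimage in $\aut(A_\G)$ are polynomial.
\end{proposition}

\begin{proof}
The hypothesis passes to every group in a decomposition tree for $R$. We prove, starting from the leaves, that each of these groups is polynomial and satisfies the reverse inequality $|\Phi|\leq\poly(\|\Phi\|)$.

A leaf $\gl(m,\Z)$ must have $m\leq1$. For an abelian leaf generated by transvections, the coordinates are matrix entries and are bounded by $\|\Phi\|$. In an abelian leaf generated by partial conjugations, write $\Phi=\prod_v\prod_C(\pi_C^v)^{a(v,C)}$, where $C$ runs over the components of $\G-\st(v)$. Its length is bounded linearly by the differences $a(v,C)-a(v,C')$. Each is the difference between the exponent sums of $v$ in the elements conjugating a vertex of $C$ and a vertex of $C'$. So it is at most $\|\Phi\|$.

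An infinite Fouxe-Rabinovitch leaf must be sporadic, since otherwise it contains the exponentially growing element $\phi$ from the proof of Proposition~\ref{p:low}. So it is virtually a RAAG. For type $(2,0)$, an element conjugates each $Q_i$ by some $c_i\in Q_i$. For vertices $a_i\in Q_i$, the image of $a_1a_2$ has cyclic length $\sum_i|c_ia_ic_i^{-1}|\leq2\|\Phi\|$, and \eqref{e:inner} gives the reverse inequality. For type $(1,1)$, up to index two an element fixes $Q_1$ and sends $x$ to $cxc'$ with $c,c'\in Q_1$. The images of $x$ and $xa$, for vertices $a\in Q_1$, bound $|c'c|$ and $|c'ac|$. So they bound $|c'ac'^{-1}|$, and \eqref{e:inner} applies again.

Now let $1\to R'\to R\to R''\to1$ be an internal vertex of the tree. The conjugate of a generator of $R'$ by an element of length $n$ has norm $\poly(n)$, and so has length $\poly(n)$ in $R'$. By Lemma~\ref{l:tools}(1), $R$ is polynomial. Given $\Phi\in R$, choose $\Psi$ of length $\poly(\|\Phi\|)$ with the same image in $R''$. Then $\Phi\Psi^{-1}\in R'$ has norm, and hence length, $\poly(\|\Phi\|)$. This completes the induction.

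The last statement follows from Lemma~\ref{l:growth} with $\Theta=\G$ and $\calb=\call$. For the preimage, apply Lemma~\ref{l:tools}(1) to the inner automorphisms.
\end{proof}

\subsection{Removing a block}

We partition $\call$ into \emph{blocks}. A set $L$ with no inactive component is a block by itself. The other sets are grouped according to their inactive component.

\begin{proposition}\label{p:block}
For each block $\calb$ there are a polynomial group $N$ and a homomorphism $\iota\colon N\to G$ such that $G=\iota(N)K_\calb$ and conditions (a) and (b) of Lemma~\ref{l:tools}(4) hold for $K=K_\calb$. Moreover, $\iota(N)\leq K_{L'}$ for all $L'\notin\calb$.
\end{proposition}

\begin{proof}
First suppose that $\calb=\{L\}$ and $L$ has no inactive component. Take $N=\bar N_L\leq G$. If $W_L$ meets two $L'$-components, then $L\subset L'$, and so $L'=L$. Thus Lemma~\ref{l:growth} applies with $\Theta=W_L$. Everything now follows from Lemmas~\ref{l:core} and~\ref{l:NL}.

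Now suppose that the members of $\calb$ have inactive component $D$. Put
\[\G_1=\G-D,\qquad S=\partial D,\qquad W=(S^\perp\cup Z(S))-D.\]
Then $A_W$ is the centralizer of $A_S$ in $A_{\G_1}$. For $L\in\calb$ we have $\G_L=\G_1$, $S\subset L$ and $W_L\subset W$.

\smallskip
\emph{Step 1: the group $N$.} We show that $\bar N_L$ and $\bar N_{L'}$ commute in $\out(A_{\G_1})$ for distinct $L,L'\in\calb$. We work in $\G_1$, where all components are active. Note that a vertex adjacent to all of $L^\perp$ lies in $L$.

Suppose that $L^\perp\subset L'$. Then $L'^\perp\subset L$, and it follows that $W_L\subset L'$ and $W_{L'}\subset L$. The multipliers of the two groups commute, and each group fixes the multipliers and the singletons of the other. So $N_L$ and $N_{L'}$ commute.

Otherwise both $L^\perp-L'$ and $L-L'$ are nonempty. So $L\cup L^\perp\subset L'\cup C'$ for one $L'$-component $C'$, which is not a singleton. By symmetry, $L'\cup L'^\perp\subset L\cup C$ for a non-singleton $L$-component $C$. Every other $L$-component misses $L'$ and meets $L^\perp$, so it lies in $C'$. Modulo $\ad(A_{W_L})$, the group $N_L$ is generated by those of its generators that fix $L\cup C$, and similarly for $N_{L'}$. These two sets of generators move disjoint sets of vertices and fix each other's multipliers. So they commute.

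We can now define
\[N=\Big\{(\phi,(\nu_L))\in\aut(A_{\G_1})\times\prod_{L\in\calb}\bar N_L\ :\ \phi|_S={\rm id},\ [\phi]=\prod\nu_L\Big\}.\]
It is generated by copies of the $N_L$ and by the $\ad(w)$ with $w\in W$. Let $\iota$ extend $\phi$ by the identity on $D$. Since $\iota(\ad(w))$ is the class of $(\pi_D^w)^{-1}$, Lemma~\ref{l:core}(3) gives the last assertion of the proposition.

\smallskip
\emph{Step 2: removing the centre and the twists.} Every $L\in\calb$ contains $Z(W)$, so $Z_N=\ad(Z(A_W))$ is central in $N$. We will show that $P=N/Z_N$ is polynomial. By Lemma~\ref{l:tools}(1), $N$ is then polynomial and $Z_N$ is polynomially distorted in it.

The kernel of $P\to\prod\bar N_L$ is the RAAG $B=A_{W-Z(W)}$. Let $P^u$ be the preimage of $\prod\bar N^u_L$. By Lemma~\ref{l:NL}(1), it is normal in $P$. The group $P$ is generated by $P^u$ and finitely many twists, which commute with each other by Step~1. A twist $t\in N_L$ acts with linear growth on $B$, and on $N_L^u$ by Lemma~\ref{l:NL}(1). By Step~1 it commutes with a set that generates each other $N^u_{L'}$ modulo $B$. So the group generated by the twists acts polynomially on $P^u$, and hence so does $P$. It suffices to show that $P^u$ is polynomial.

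\smallskip
\emph{Step 3: the group $P^u$.} Call $\Delta\subset W-Z(W)$ \emph{invariant} if every generator of every $N^u_L$, $L\in\calb$, with multiplier outside $\Delta$ can be normalized to be the identity on $\Delta$. We prove the following by induction on $|\Delta|$:
\begin{quote}
If $\Delta$ is invariant, and $R\leq P^u$ satisfies $R\cap B=A_\Delta$ and $RB=P^u$, then $R$ is polynomial.
\end{quote}
The case $\Delta=W-Z(W)$ is what we need.

Let $L\in\calb$. If $\Delta$ contains an active singleton, then the transvections show that $L^\perp\subset\Delta$. Suppose that $\Delta$ meets two non-singleton $L$-components. Partial conjugations with multiplier in a third component show that $\Delta$ meets that one too, and then that $L^\perp\subset\Delta$. In all other cases $N^u_L$ acts on $A_\Delta$ by conjugations.

Suppose first that $L^\perp\subset\Delta\not\subset L\cup L^\perp$ for some $L$. Choose an $L$-component $C$ such that $\Delta$ meets $C-L^\perp$, and put
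\[\Delta_1=\Delta\cap(L\cup C),\qquad\Delta_2=\Delta-(C-L^\perp),\qquad\Delta_0=\Delta_1\cap\Delta_2.\]
These are proper subsets of $\Delta$, and $A_\Delta=A_{\Delta_1}*_{A_{\Delta_0}}A_{\Delta_2}$. The special subgroups on $L\cup C$ and on $\G_1-(C-L^\perp)$ are preserved up to conjugacy by $N_L$ and by $L$-standard automorphisms. By Lemma~\ref{l:core}(3) they are preserved by every $N_{L'}$, so the $\Delta_i$ are invariant. Each generator can therefore be normalized to preserve $A_{\Delta_1}$ and $A_{\Delta_2}$ at the same time.

Every element of $R$ acts on $A_\Delta$ as a product of such generators and an inner automorphism. So $R$ acts on the Bass--Serre tree, and $R=R_1*_{R_0}R_2$ with $R_i\cap B=A_{\Delta_i}$ and $R_iB=P^u$. By induction and Lemma~\ref{l:tools}(3), we only need $R_0$ to be undistorted in $R$.

Let $\rho\colon A_\Delta\to A_{\Delta_0}$ be the nearest point projection. An element $s\in R_0$ acts on $A_\Delta$ by an untwisted automorphism, so it preserves the median $\mu$ up to bounded error \cite[Proposition~A]{Fio}. We have $\mu(b,\rho(b),a)=\rho(b)$ for all $a\in A_{\Delta_0}$. Taking $a=s^{-1}\rho(s(b))$ and applying $s$ shows that $s\rho(b)$ is within bounded distance of
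\[\mu\big(s(b),s\rho(b),\rho(s(b))\big)=\rho(s(b)).\]
Define a retraction $R\to R_0$ by $hb\mapsto h\rho(b)$ for $h\in R_0$ and $b\in A_\Delta$. It is well defined because $\rho$ is $A_{\Delta_0}$-equivariant. Right multiplication by a vertex of $\Delta$ moves the image by at most one generator. By the estimate above, right multiplication by a generator of $R_0$ moves it a bounded distance. So the retraction is Lipschitz, and $R_0$ is undistorted.

In the remaining case let $I=\{L\in\calb:L^\perp\subset\Delta\}$. For $L\in I$ we have $\Delta\subset L\cup L^\perp$, so the disconnected graph $L^\perp$ is a join factor of $\Delta$. Thus $A_\Delta=A_{\Delta'}\times\prod_{L\in I}A_{L^\perp}$, and for $L\in I$ the group $N_L^u$ is the identity on all factors except $A_{L^\perp}$. The map $R\to\aut(A_\Delta)\times\prod\bar N^u_L$ has central kernel $Z(A_{\Delta'})$. Its image is
\[\big(A_{\Delta'}/Z(A_{\Delta'})\big)\times\prod_{L\in I}\big(\hFR_L\times_{\FR_L}\bar N^u_L\big)\times\prod_{L\in\calb-I}\bar N^u_L.\]
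By Lemma~\ref{l:NL}(1), each factor after the first is a central extension of a finite-index subgroup of $\hFR_L$ or $\FR_L$. So $R$ is polynomial by Lemmas~\ref{l:core}(1) and~\ref{l:tools}(1).

\smallskip
\emph{Step 4: the action of $K_\calb$.} Each generator can be normalized to preserve both $A_{D\cup S}$ and $A_{\G_1}$, and hence $A_S$ and $A_W$. If its multiplier $u$ is in $S$, there is nothing to do. If $u\in D$, make it the identity on $\G_1$, as in Lemma~\ref{l:core}(2). Otherwise $(D\cup S)-\st(u)$ is connected and every vertex of $D\cup S$ has a neighbour in $D$, so we can make it the identity on $D\cup S$.

A representative preserving these two subgroups is unique up to $\ad(A_S)$, which centralizes $N$. For a generator of $K_\calb$ and $L\in\calb$, this representative is either $L$-standard or differs from an $L$-standard one by $\ad(u^{\pm1})$. In the second case both representatives fix $S$, so $u\in W$. By Lemma~\ref{l:NL}(3), conjugation by these representatives defines an action of $K_\calb$ on $N$. It satisfies the two identities in (a), and it follows that $G=\iota(N)K_\calb$.

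We check that Lemma~\ref{l:growth} applies with $\Theta=W$. Suppose that $W$ meets two active $L'$-components. Then $S\subset L'$, so these components are disjoint from $D$. As they are active, $L'$ is disjoint from $D$ too. So $D$ is an $L'$-component. If it were active we would have $L'=S$, and then $L'=L$ for $L\in\calb$ by Lemma~\ref{l:core}(1). This is impossible because $D$ is inactive for $L$. Hence $L'\in\calb$.

Fix $L\in\calb$. A product of $n$ generators of $K_\calb$ is represented by
\[\ad(u_1)s_1\cdots\ad(u_n)s_n=\ad(b)\,s_1\cdots s_n,\]
where the $s_i$ are $L$-standard and preserve $A_W$, and $u_i\in W^{\pm1}\cup\{1\}$. By Lemma~\ref{l:growth}, the element $b$ and the elements $s_1\cdots s_n(v)$ for $v\in W$ have length $\poly(n)$. By Lemma~\ref{l:NL}(3), the action is polynomial. This proves (a).

\smallskip
\emph{Step 5: condition (b).} By Lemma~\ref{l:core}(3), $H=\iota^{-1}(K_\calb)$ is the preimage of $\prod H_L$ in $N$, so it is finitely generated. Let $h\in H$ satisfy $|h|_N+|\iota(h)|_{K_\calb}\leq n$. By Lemma~\ref{l:NL}(2), $h=h'\ad(b)$ with $|h'|_H\leq\poly(n)$ and $b\in A_W$. Then $\iota(\ad(b))$ has length $\poly(n)$ in $K_\calb$. By Lemma~\ref{l:growth}, $|bvb^{-1}|\leq\poly(n)$ for all $v\in W$. By \eqref{e:inner}, $b=b'z$ with $|b'|\leq\poly(n)$ and $z\in Z(A_W)$. Finally, $\ad(z)$ has length $\poly(n)$ in $N$, and hence in $Z_N$ by Step~2. So $|h|_H\leq\poly(n)$.
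\end{proof}

\subsection{Completing the proof of Theorem~\ref{B}}

The lower bounds are Propositions~\ref{p:low} and~\ref{p:twist}.

For the upper bound on $G$, list the blocks as $\calb_1,\dots,\calb_r$. Put $G_0=G$ and $G_i=G_{i-1}\cap K_{\calb_i}$. These groups are RORGs, so they are finitely generated. Let $N$ and $\iota$ be given by Proposition~\ref{p:block} for $\calb_i$. Then $\iota(N)\leq G_{i-1}$, so
\[G_{i-1}=\iota(N)G_i\qquad\text{and}\qquad\iota^{-1}(G_i)=\iota^{-1}(K_{\calb_i}).\]
Conditions (a) and (b) pass from $K_{\calb_i}$ to its finitely generated subgroup $G_i$. By Lemma~\ref{l:tools}(4), $G_{i-1}$ is polynomial if $G_i$ is. The last group $G_r=K_\call$ is polynomial by Proposition~\ref{p:slow}. Hence $G$ is polynomial.

Finally, suppose that $\ex(\G)=0$, and let $\widehat G$ and $\widehat K$ be the preimages of $G$ and $K_\call$ in $\aut(A_\G)$. No $L\in\call$ has an inactive component, and every $\hFR_L$ is polynomial. Steps 1--5 above apply with $\calb=\call$, $D=S=\emptyset$ and $W=\G_1=\G$. Here $\iota\colon N\to\widehat G$ is the first projection, and $\widehat K$ acts by conjugation, so no representatives need to be chosen. By Proposition~\ref{p:slow} and Lemma~\ref{l:tools}(4), the group $\widehat G=\iota(N)\widehat K$ is polynomial. \qed

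\begin{thebibliography}{99}

\bibitem{BMS} G.~Baumslag, C.~F. Miller III and H.~Short, \emph{Isoperimetric inequalities and the homology of groups}, Invent. Math. 113 (1993).

\bibitem{BFH} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997).

\bibitem{BG} M.~R. Bridson and D.~Groves, \emph{The quadratic isoperimetric inequality for mapping tori of free group automorphisms}, Mem. Amer. Math. Soc. 203 (2010).

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BV1} M.~R. Bridson and K.~Vogtmann, \emph{On the geometry of the automorphism group of a free group}, Bull. London Math. Soc. 27 (1995).

\bibitem{BV2} M.~R. Bridson and K.~Vogtmann, \emph{The Dehn functions of $\out(F_n)$ and $\aut(F_n)$}, Ann. Inst. Fourier 62 (2012).

\bibitem{CSV} R.~Charney, N.~Stambaugh and K.~Vogtmann, \emph{Outer space for untwisted automorphisms of right-angled Artin groups}, Geom. Topol. 21 (2017).

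\bibitem{Day} M.~B. Day, \emph{Peak reduction and finite presentations for automorphism groups of right-angled Artin groups}, Geom. Topol. 13 (2009).

\bibitem{DSW} M.~B. Day, A.~W. Sale and R.~D. Wade, \emph{Calculating the virtual cohomological dimension of the automorphism group of a RAAG}, arXiv:1909.03086.

\bibitem{DW} M.~B. Day and R.~D. Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topol. 12 (2019).

\bibitem{Ep} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson and W.~P. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{Fio} E.~Fioravanti, \emph{Coarse-median preserving automorphisms}, Geom. Topol. 28 (2024).

\bibitem{GL} V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. London Math. Soc. 94 (2007).

\bibitem{HM1} M.~Handel and L.~Mosher, \emph{Lipschitz retraction and distortion for subgroups of $\out(F_n)$}, Geom. Topol. 17 (2013).

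\bibitem{HM2} M.~Handel and L.~Mosher, \emph{The free splitting complex of a free group, I: hyperbolicity}, Geom. Topol. 17 (2013).

\bibitem{HV} A.~Hatcher and K.~Vogtmann, \emph{Isoperimetric inequalities for automorphism groups of free groups}, Pacific J. Math. 173 (1996).

\bibitem{Lau} M.~R. Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. 52 (1995).

\bibitem{LY} E.~Leuzinger and R.~Young, \emph{Filling functions of arithmetic groups}, Ann. of Math. 193 (2021).

\bibitem{LW} C.~Llosa Isenrich and J.~Weis, \emph{A Brown theorem for Dehn functions of graphs of groups}, arXiv:2608.07191.

\bibitem{Mo} L.~Mosher, \emph{Hyperbolic extensions of groups}, J. Pure Appl. Algebra 110 (1996).

\bibitem{PRW} A.~Piggott, K.~Ruane and G.~S. Walsh, \emph{The automorphism group of the free group of rank 2 is a CAT(0) group}, Michigan Math. J. 59 (2010).

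\bibitem{Y} R.~Young, \emph{The Dehn function of $\SL(n;\Z)$}, Ann. of Math. 177 (2013).

\end{thebibliography}

\end{document}
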